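\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{Optimal Augmentation for Bipartite Directed Edge-Connectivity in
Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a polynomial-time algorithm that makes a bipartite directed
graph $k$-edge-connected by adding the fewest edges that respect its
bipartition. The target $k$ is arbitrary and may be written in binary.
Earlier exact algorithms, due to Gabow and Jord\'an, raise the
edge-connectivity only by one. Our algorithm rests on a rounding
theorem: once the numbers of new edges in the two directions are fixed
at integers, the natural linear relaxation is feasible only if the
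problem itself is. The theorem holds for covering any crossing
supermodular function with two kinds of edges, and it fails for three
kinds.
\end{abstract}

\section{Introduction}

Problems in network design, statics and data security ask for the
fewest new edges that give a graph a prescribed connectivity
\cite{ET76,Fra94}. When any two vertices may be joined, the
edge-connectivity version is solved for every target $k$, by Watanabe
and Nakamura \cite{WN87} for undirected graphs and by Frank
\cite{Fra92} for directed graphs. In several applications, however, the
vertices are the rows and columns of an array, and a new edge must join
a row to a column. Statistical tables are one example
\cite{Gus88,Kao96}. With that application in mind, Hsu and Kao
\cite{HK01} gave a linear-time algorithm for componentwise
biconnectivity of undirected bipartite graphs. Bang-Jensen, Gabow,
Jord\'an and Szigeti \cite{BGJS99} solved the undirected
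edge-connectivity problem for every $k$, even when the new edges must
respect an arbitrary partition.

This paper treats directed bipartite graphs. They model square grid
frameworks braced by cables: such a framework is rigid exactly when its
row-column graph is strongly connected \cite{BG83}. Hence it survives
the failure of any $k-1$ cables exactly when that graph is
$k$-edge-connected. Gabow and Jord\'an solved the augmentation problem
for $k=1$ \cite{GJ00a} and, more generally, for inputs that are already
$(k-1)$-edge-connected \cite{GJ00b}. Their min-max formula for the
latter case has several infinite families of exceptions. For general
inputs they proved a splitting-off theorem and derived an approximation
algorithm whose additive error grows with $k$ \cite{GJ01}. To our
knowledge, the complexity of the exact problem has remained open since.

We settle it with a polynomial-time algorithm and a characterization of
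the optimum that has no exceptional cases. The difficulty lies in
choosing the degrees of the new edges. We write this choice as a
polymatroid intersection problem with one additional equation. Such an
equation normally destroys integrality, as it does in the exact
matching problem \cite{PY82}. Our main step is to show that here its
left-hand side skips no integer value on the integral points.

Section~\ref{sec:def} defines the problem and states the results.
Section~\ref{sec:upper} proves the rounding theorem.
Section~\ref{sec:alg} turns it into an algorithm.

\section{Problem formulation, main results, and basic concepts}
\label{sec:def}

All graphs below are directed. As in the work of Gabow and Jord\'an,
parallel edges are allowed. Multiplicities may be given in binary.

\subsection{The augmentation problem}

Let $V$ be a set of $n\ge2$ vertices, and write $\ol Z=V-Z$. A
\emph{cut} is a nonempty proper subset of $V$. An edge $(u,v)$
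\emph{enters} a cut $Z$ if $u\notin Z$ and $v\in Z$. For a multiset $F$
of edges, $\rho_F(Z)$ is the number of edges of $F$ that enter $Z$. The
graph $(V,F)$ is \emph{$k$-edge-connected} if $\rho_F(Z)\ge k$ for
every cut $Z$.

Let $D=(V,E)$ be a graph and let $V$ be partitioned into nonempty sets
$A$ and $B$. An edge is \emph{legal} if it belongs to $A\times B$ or to
$B\times A$. A \emph{$k$-connector} of $D$ is a multiset of legal edges
whose addition makes $D$ $k$-edge-connected. One always exists, since
we may take $k$ copies of every legal edge. The \emph{optimal connector
problem} asks for a $k$-connector with the fewest edges. We never use
the assumption that the edges of $D$ are themselves legal.

\subsection{Basic definitions}

Two cuts $X$ and $Y$ \emph{cross} if $X\cap Y\ne\emptyset$ and
$X\cup Y\ne V$. Under this convention nested cuts cross. A \emph{demand
function} is an integer-valued function $p$ on the cuts that is
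crossing supermodular, that is,
\[
p(X)+p(Y)\le p(X\cap Y)+p(X\cup Y)\qquad
\text{whenever $X$ and $Y$ cross.}
\]
The function $\rho_F$ is submodular. So if $p$ is a demand function,
then so is $p-\rho_F$. In particular, $k-\rho_E$ is a demand function.

We work with the following more general problem. A \emph{covering
instance} consists of a demand function $p$ and four nonempty sets
$S_r,T_r,S_b,T_b\subseteq V$. Its \emph{red edges} are the pairs in
$S_r\times T_r$, and its \emph{blue edges} are the pairs in
$S_b\times T_b$. A pair that lies in both products counts as two
different edges. Loops are permitted and enter no cut.

For nonnegative weights $x$ on these edges, let $\rho_x(Z)$ be the
total weight of the edges that enter $Z$. We call $x$ a
\emph{fractional cover} if $\rho_x(Z)\ge p(Z)$ for every cut $Z$, and a
\emph{cover} if it is also integral. Its \emph{type} is
$(\alpha,\beta)$ if the red edges have total weight $\alpha$ and the
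blue edges have total weight $\beta$. The $k$-connectors of $D$ are the
covers of the instance
\[
p=k-\rho_E,\qquad S_r=T_b=A,\qquad T_r=S_b=B.
\]

For a finite multiset $\F$ of cuts, let $\lambda_r(\F)$ be the largest
number of members of $\F$ entered by a single red edge. Define
$\lambda_b(\F)$ in the same way for blue edges. A pair $(\alpha,\beta)$
of nonnegative reals is \emph{admissible} if
\begin{equation}\label{eq:adm}
\lambda_r(\F)\,\alpha+\lambda_b(\F)\,\beta\ \ge\ \sum_{Z\in\F}p(Z)
\qquad\text{for every }\F .
\end{equation}
Our target size for a smallest cover is
\[
\eta=\min\{\alpha+\beta \mid (\alpha,\beta)\text{ is an admissible pair
of integers}\}.
\]

\subsection{Main results}

We begin with the lower bound.

\begin{lemma}\label{lem:lower}
A fractional cover of type $(\alpha,\beta)$ exists if and only if
$(\alpha,\beta)$ is admissible. Hence every cover has at least $\eta$
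edges.
\end{lemma}
\begin{proof}
The nonnegative weightings of type $(\alpha,\beta)$ form a compact
convex set. By the minimax theorem, one of them is a fractional cover
if and only if, for every probability distribution $y$ on the cuts, one
of them satisfies $\sum_Z y(Z)(\rho_x(Z)-p(Z))\ge0$. For fixed $y$, the
sum is maximized by putting weight $\alpha$ on one red edge and weight
$\beta$ on one blue edge. By continuity it suffices to consider
rational $y$. Clearing denominators gives \eqref{eq:adm}.
\end{proof}

The rounding theorem says that this condition is also sufficient for
integral solutions.

\begin{theorem}\label{thm:main}
Let $\alpha$ and $\beta$ be nonnegative integers. A covering instance
has a cover with exactly $\alpha$ red edges and $\beta$ blue edges if
and only if $(\alpha,\beta)$ is admissible.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:lower}, it is enough to turn a fractional cover of
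type $(\alpha,\beta)$ into a cover of the same type. This is done in
Theorem~\ref{thm:box} of \S\ref{sec:upper}.
\end{proof}

\begin{theorem}\label{thm:opt}
Suppose that a covering instance has a fractional cover, and let
$\gamma^*$ be the least total weight of one. Then a smallest cover has
exactly $\eta$ edges, and
$\lceil\gamma^*\rceil\le\eta\le\lceil\gamma^*\rceil+1$. In particular,
this holds for optimal $k$-connectors.
\end{theorem}
\begin{proof}
The first statement follows from Lemma~\ref{lem:lower} and
Theorem~\ref{thm:main}, and it gives $\eta\ge\lceil\gamma^*\rceil$. If
$(\alpha,\beta)$ is the type of a lightest fractional cover, then
$(\lceil\alpha\rceil,\lceil\beta\rceil)$ is admissible and its sum is
less than $\gamma^*+2$.
\end{proof}

Section~\ref{sec:alg} shows that a smallest cover can be found in
polynomial time. The same results apply to other instances.
\begin{itemize}
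\item The input may be a mixed graph. For the demand function, subtract
from $k-\rho_E(Z)$ the number of undirected edges between $Z$ and
$\ol Z$.
\item Let $P$ and $P'$ be disjoint proper subsets of $V$, and forbid
only the new edges that lie inside $P$ or inside $P'$. The permitted
edges are then the red and blue edges for $S_r=T_b=\ol{P'}$ and
$T_r=S_b=\ol P$.
\end{itemize}

Theorem~\ref{thm:main} is false for three colors. Take $V=\{1,2,3\}$,
let $p=1$ on every cut, and ask for one edge from each of
\[
\{1,2\}\times\{2,3\},\qquad \{1,3\}\times\{1,3\},\qquad
\{2,3\}\times\{1,2\}.
\]
A fractional solution puts weight $1/2$ on $(1,2)$ and $(2,3)$ in the
first color, on $(1,3)$ and $(3,1)$ in the second, and on $(3,2)$ and
$(2,1)$ in the third. An integral solution would be a directed
triangle. One of the two triangles needs two edges of the first color,
and the other needs two edges of the third.

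We do not solve the directed problem for partitions into three or more
classes, and we do not know whether the value
$\lceil\gamma^*\rceil+1$ occurs in Theorem~\ref{thm:opt}. The method
also says nothing about undirected vertex-connectivity augmentation,
whose complexity remains open \cite{KT26}.

\section{A matching upper bound}\label{sec:upper}

Fix a covering instance and nonnegative integers $\alpha$ and $\beta$.
We prove a form of the rounding theorem that also respects bounds on
the degrees. The algorithm needs this stronger form.

There are four kinds of \emph{ports}. Each vertex of $T_r$ carries a
\emph{red head}, each vertex of $S_r$ a \emph{red tail}, each vertex of
$T_b$ a \emph{blue head}, and each vertex of $S_b$ a \emph{blue tail}.
A port \emph{lies in} a vertex set $Z$ if its vertex does. We also use
$Z$ to denote the set of ports that lie in it.

A \emph{plan} is a real vector $z$ indexed by the ports that is
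nonnegative on heads and nonpositive on tails. Every fractional cover
has a plan. A head receives the total weight of the edges of its color
that end at its vertex. A tail receives minus the total weight of the
edges of its color that start at its vertex. A \emph{box} is given by
an integer lower bound and an integer upper bound for each port, both
nonnegative for a head and both nonpositive for a tail.

\begin{theorem}\label{thm:box}
If some fractional cover of type $(\alpha,\beta)$ has its plan in a
given box, then so does some cover of type $(\alpha,\beta)$.
\end{theorem}
\begin{proof}
Section~\ref{sec:plans} defines valid plans and balanced plans. By
Lemma~\ref{lem:plans}(1), the box contains a balanced valid plan. By
Lemma~\ref{lem:balance}, it contains an integral one. By
Lemma~\ref{lem:plans}(2), that plan comes from a cover.
\end{proof}

Sections~\ref{sec:plans} and~\ref{sec:integral} use known techniques.
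The new argument is in \S\ref{sec:balance}.

\subsection{Covers and plans}\label{sec:plans}

Given a plan $z$ and $Z\subseteq V$, let $h_r(Z)$ and $h_b(Z)$ be the
sums of $z$ over the red heads and the blue heads in $Z$. Let $t_r(Z)$
and $t_b(Z)$ be the sums of $|z|$ over the red tails and the blue tails
in $Z$. Define four sets of ports $\Pi_i$ and constants $c_i,\kappa_i$
as follows.
\[
\begin{array}{c|l|c|c}
i & \Pi_i & c_i & \kappa_i\\ \hline
1 & \text{all heads} & \alpha+\beta & 0\\
2 & \text{all tails} & -\alpha-\beta & \alpha+\beta\\
3 & \text{red heads and blue tails} & \alpha-\beta & \beta\\
4 & \text{blue heads and red tails} & \beta-\alpha & \alpha
\end{array}
\]
Every port belongs to exactly one of $\Pi_1,\Pi_2$ and to exactly one
of $\Pi_3,\Pi_4$. For a cut $Z$, put
\[
\sigma_i(Z)=z(\Pi_i\cap Z)+\kappa_i-p(Z).
\]
The plan is \emph{valid} if $z(\Pi_i)=c_i$ and $\sigma_i(Z)\ge0$ for
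all $i$ and all cuts $Z$. It is \emph{balanced} if $h_r(V)=\alpha$.

Suppose that $z$ is balanced and satisfies the four equations
$z(\Pi_i)=c_i$. Then $h_r(V)=t_r(V)=\alpha$ and $h_b(V)=t_b(V)=\beta$,
and therefore
\begin{equation}\label{eq:four}
\begin{aligned}
\sigma_1(Z)&=h_r(Z)+h_b(Z)-p(Z), &
\sigma_2(Z)&=t_r(\ol Z)+t_b(\ol Z)-p(Z),\\
\sigma_3(Z)&=h_r(Z)+t_b(\ol Z)-p(Z), &
\sigma_4(Z)&=t_r(\ol Z)+h_b(Z)-p(Z).
\end{aligned}
\end{equation}
So such a plan is valid exactly when $g_r(Z)+g_b(Z)\ge p(Z)$ for every
cut $Z$, where
\[
g_r(Z)=\min\{h_r(Z),t_r(\ol Z)\},\qquad
g_b(Z)=\min\{h_b(Z),t_b(\ol Z)\}.
\]

The next lemma is Frank's extension \cite{Fra94} of Mader's directed
splitting-off theorem \cite{Mad82}. We include its short proof.

\begin{lemma}\label{lem:frank}
Let $q$ be a demand function. Let $h$ and $t$ be nonnegative integer
vectors on $V$ such that $h(V)=t(V)$ and
$\min\{h(Z),t(\ol Z)\}\ge q(Z)$ for every cut $Z$. Then some multiset
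$F$ of edges, possibly with loops, has in-degrees $h$, has out-degrees
$t$, and satisfies $\rho_F\ge q$.
\end{lemma}
\begin{proof}
We use induction on $\gamma=h(V)$. The case $\gamma=0$ is clear.
Otherwise choose $u$ with $t(u)>0$. Let $\mathcal X$ be the family of
cuts $X$ with $u\in X$ and $h(X)=q(X)$. Let $\mathcal Y$ be the family
of cuts $Y$ with $u\notin Y$ and $t(\ol Y)=q(Y)$. It suffices to find a
vertex $v$ with $h(v)>0$ that lies in no member of $\mathcal X$ and in
every member of $\mathcal Y$. We may then take the edge $(u,v)$,
decrease $t(u)$ and $h(v)$ by one, and apply induction to
$q-\rho_{\{(u,v)\}}$.

Any two members $X,X'$ of $\mathcal X$ cross, since $X\cup X'=V$ would
give
\[
\gamma\le h(X)+h(X')=q(X)+q(X')\le t(\ol X)+t(\ol{X'})\le\gamma-t(u).
\]
By supermodularity, $\mathcal X$ is thus closed under union. Any two
members $Y,Y'$ of $\mathcal Y$ cross, since $Y\cap Y'=\emptyset$ would
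give
\[
\gamma+t(u)\le t(\ol Y)+t(\ol{Y'})=q(Y)+q(Y')\le h(Y)+h(Y')\le\gamma.
\]
So $\mathcal Y$ is closed under intersection. Let $X$ be the largest
member of $\mathcal X$, or $\emptyset$ if there is none. Let $Y$ be the
smallest member of $\mathcal Y$, or $V$ if there is none. We need
$h(Y-X)>0$.

If $X\ne\emptyset$, then $h(X)\le t(\ol X)<\gamma$. If $Y\ne V$, then
$h(Y)\ge t(\ol Y)>0$. Hence $h(\ol X)>0$ and $h(Y)>0$ in all cases.
This finishes the proof if $X\cap Y=\emptyset$ or $X\cup Y=V$.
Otherwise $X$ and $Y$ are crossing cuts. As $u\in X-Y$,
\[
\begin{aligned}
h(X)+t(\ol Y)=q(X)+q(Y)&\le h(X\cap Y)+t(\ol{X\cup Y})\\
&\le h(X)+t(\ol Y)-t(u),
\end{aligned}
\]
which is impossible.
\end{proof}

For $k$-connectors, the next lemma corresponds to the splitting-off
theorem of Gabow and Jord\'an \cite{GJ01}.

\begin{lemma}\label{lem:plans}\
\begin{enumerate}
\item The plan of a fractional cover of type $(\alpha,\beta)$ is
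balanced and valid.
\item Every integral balanced valid plan is the plan of a cover of type
$(\alpha,\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1. The four equations and the balance condition hold by the
definition of type. The red edges that enter a cut $Z$ have total
weight at most $g_r(Z)$, and the blue ones at most $g_b(Z)$.

Statement 2. We first check that $g_b$ is submodular. If the minima
that define $g_b(X)$ and $g_b(Y)$ are attained by terms of the same
kind, use the modularity of that term. Otherwise we may assume that
$g_b(X)=h_b(X)$ and $g_b(Y)=t_b(\ol Y)$. Then
\[
g_b(X\cap Y)+g_b(X\cup Y)\le h_b(X\cap Y)+t_b(\ol{X\cup Y})
\le g_b(X)+g_b(Y).
\]
Thus $p-g_b$ is a demand function, and it is at most $g_r$.
Lemma~\ref{lem:frank} gives a multiset $R$ of red edges with the
prescribed red degrees and $\rho_R\ge p-g_b$. Now $p-\rho_R$ is a
demand function that is at most $g_b$. A second application of
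Lemma~\ref{lem:frank} gives the blue edges.
\end{proof}

\subsection{The valid plans form an integral polytope}
\label{sec:integral}

Fix a box, and let $Q$ be the polytope of valid plans in it, balanced
or not. Its integrality follows from theorems of Edmonds \cite{Edm70}
and Fujishige \cite{Fuj84}. We prove it directly, because we need the
local structure of $Q$ later.

Let $z\in Q$. A cut $Z$ is \emph{$i$-tight} if $\sigma_i(Z)=0$.

\begin{lemma}\label{lem:uncross}
Let $X$ and $Y$ be crossing cuts.
\begin{enumerate}
\item If both are $i$-tight, then so are $X\cap Y$ and $X\cup Y$.
\item If $X$ is $1$-tight and $Y$ is $3$-tight or $4$-tight, then
$X\cap Y$ is $1$-tight.
\item If $X$ is $3$-tight and $Y$ is $4$-tight, then $X\cap Y$ is
$1$-tight and $X\cup Y$ is $2$-tight. Moreover, $z$ is zero on the red
ports in $X-Y$ and on the blue ports in $Y-X$.
\end{enumerate}
\end{lemma}
\begin{proof}
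Write $I=X\cap Y$ and $J=X\cup Y$. The definition of $\sigma_i$ and the
supermodularity of $p$ give
\begin{align*}
\sigma_i(X)+\sigma_i(Y)&\ge\sigma_i(I)+\sigma_i(J),\\
\sigma_1(X)+\sigma_3(Y)&\ge\sigma_1(I)+\sigma_3(J)+(h_b+t_b)(X-Y),\\
\sigma_1(X)+\sigma_4(Y)&\ge\sigma_1(I)+\sigma_4(J)+(h_r+t_r)(X-Y),\\
\sigma_3(X)+\sigma_4(Y)&\ge\sigma_1(I)+\sigma_2(J)+(h_r+t_r)(X-Y)\\
&\qquad{}+(h_b+t_b)(Y-X).
\end{align*}
The last inequality uses $\kappa_3+\kappa_4=\kappa_1+\kappa_2$. Every
term on the right is nonnegative, so all of them vanish when the left
side does.
\end{proof}

Two vertices are in the same \emph{$i$-class} if no $i$-tight cut
contains exactly one of them. Let $\chi_Z$ denote the indicator vector
of $Z\subseteq V$.

\begin{lemma}\label{lem:span}
The indicator vector of each $i$-class is an integer combination of
$\chi_V$ and the indicator vectors of the $i$-tight cuts.
\end{lemma}
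\begin{proof}
This is the standard uncrossing argument. Say that $X$ and $Y$
\emph{overlap} if they cross and neither contains the other. Let $\T$
be the family of $i$-tight cuts, and let $\LL$ be a maximal subfamily
in which no two members overlap.

Suppose that $Z\in\T$ overlaps $L\in\LL$. By
Lemma~\ref{lem:uncross}(1), $Z\cap L$ and $Z\cup L$ belong to $\T$.
Neither overlaps $L$, and a member of $\LL$ that overlaps one of them
also overlaps $Z$. Furthermore,
$\chi_Z=\chi_{Z\cap L}+\chi_{Z\cup L}-\chi_L$. By induction on the
number of members of $\LL$ that $Z$ overlaps, every $\chi_Z$ with
$Z\in\T$ is an integer combination of the vectors $\chi_L$ with
$L\in\LL$. In particular, $\LL$ separates the same pairs of vertices as
$\T$.

Fix a vertex, replace each member of $\LL$ that contains it by its
complement, and add $V$. The resulting family is laminar. Each
$i$-class is one of its members minus the maximal members properly
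contained in that member.
\end{proof}

A port is \emph{free} if its value in $z$ is strictly between its two
bounds. A free port has a nonzero value, and every other port has an
integer value. An \emph{$i$-cell} is a nonempty set consisting of all
free ports of $\Pi_i$ that lie in one $i$-class. An $i$-tight cut
either contains an $i$-cell or is disjoint from it.

The \emph{cell graph} $\Gamma(z)$ is an undirected bipartite
multigraph. The $1$-cells and $2$-cells are the nodes on one side, and
the $3$-cells and $4$-cells are the nodes on the other. Each free port
is an edge that joins the two cells containing it.

\begin{lemma}\label{lem:cells}\
\begin{enumerate}
\item For every cell $C$, the sum $z(C)$ is an integer.
\item Let $d$ be a vector supported on the free ports. Then
$z\pm\varepsilon d\in Q$ for all small $\varepsilon>0$ if and only if
$d(C)=0$ for every cell $C$.
\item Every vertex of $Q$ is integral.
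\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1. The number $z(\Pi_i)$ is an integer, and so is
$z(\Pi_i\cap Z)$ for each $i$-tight cut $Z$. By Lemma~\ref{lem:span},
the sum of $z$ over the ports of $\Pi_i$ in an $i$-class is an integer.
Now remove the ports that are not free.

Statement 2. Both directions are feasible exactly when, for each $i$,
we have $d(\Pi_i)=0$ and $d(\Pi_i\cap Z)=0$ for all $i$-tight cuts $Z$.
By Lemma~\ref{lem:span}, these conditions say that $d$ sums to zero on
each $i$-cell.

Statement 3. Let $z$ be a vertex of $Q$. A cycle of $\Gamma(z)$ is
even, and placing $+1$ and $-1$ alternately along it gives a vector as
in Statement 2. So $\Gamma(z)$ is a forest. By Statement 1, removing
leaves one at a time shows that every free port has an integer value.
\end{proof}

\subsection{Finding an integral balanced plan}\label{sec:balance}

Write $w(z)$ for the sum of a vector $z$ over the red heads. A plan is
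balanced exactly when $w(z)=\alpha$. Throughout this subsection we
assume, for a contradiction, that $Q$ contains a balanced plan but no
integral one.

By Lemma~\ref{lem:cells}(3), $Q$ has integral points $z^-$ and $z^+$
with $w(z^-)<\alpha<w(z^+)$. Choose them so that $d=z^+-z^-$ has the
least $\ell_1$-norm. Note that
\begin{equation}\label{eq:gap}
w(d)\ge2 .
\end{equation}
Shrink the box to the smallest one that contains $z^-$ and $z^+$, and
let $Q'$ be the polytope of valid plans in this box. A third integral
point of $Q'$ would be unbalanced and would form a closer pair with
$z^-$ or with $z^+$. So $z^-$ and $z^+$ are the only integral points of
$Q'$. By Lemma~\ref{lem:cells}(3), \emph{$Q'$ is the segment between
them}.

Let $z^*$ be the balanced point of this segment. From now on, tight
cuts, free ports, cells and the cell graph $\Gamma$ refer to $z^*$ and
the shrunken box. Since $z^*$ is interior to the segment, the free
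ports are the ports on which $d$ is nonzero.

\begin{lemma}\label{lem:cycle}\
\begin{enumerate}
\item $\Gamma$ is a single cycle. Every cell consists of two ports, and
$d$ equals $+1$ on one of them and $-1$ on the other.
\item For any two distinct $i$-cells $C$ and $C'$, some $i$-tight cut
contains $C$ and is disjoint from $C'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1. By Lemma~\ref{lem:cells}(2), the vectors on the free ports
that sum to zero on every cell are exactly the multiples of $d$. A
forest supports no such nonzero vector, so $\Gamma$ has a cycle. The
alternating $\pm1$ vector of that cycle is a multiple of $d$, so the
cycle uses every free port. Thus $|d|$ takes a single value $m$ on the
free ports. If $m>1$, then $z^-+d/m$ is a third integral point of $Q'$.

Statement 2. Suppose instead that every $i$-tight cut containing $C$
also contains $C'$. Take a path in $\Gamma$ from $C'$ to $C$. It has an
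even number of edges, because both cells are on the same side. Place
$+1$ and $-1$ alternately along it, starting with $+1$ at $C'$. The
resulting vector $d'$ sums to $+1$ on $C'$, to $-1$ on $C$, and to zero
on every other cell.

Moving in the direction $d'$ therefore preserves the four equations and
decreases the slack of no tight inequality. So
$z^*+\varepsilon d'\in Q'$ for small $\varepsilon>0$. The path omits an
edge of the cycle, so $d'$ is not a multiple of $d$. This contradicts
the fact that $Q'$ is a segment.
\end{proof}

A cut \emph{splits} a cell if it contains exactly one of the two ports
of the cell.

\begin{lemma}\label{lem:split}\
\begin{enumerate}
\item If a $3$-tight or $4$-tight cut splits a $1$-cell, then it
contains every other $1$-cell.
\item Let $X$ be a $3$-tight cut that contains some but not all of the
free ports of $\Pi_3$. Then $X$ crosses no $4$-tight cut.
\end{enumerate}
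\end{lemma}
\begin{proof}
Statement 1. Suppose that such a cut $Z$ splits the $1$-cell $C$ and
misses a port of another $1$-cell $C'$. By Lemma~\ref{lem:cycle}(2),
some $1$-tight cut $W$ contains $C$ and is disjoint from $C'$. Then $W$
and $Z$ share a port of $C$, and both miss a port of $C'$, so they
cross. By Lemma~\ref{lem:uncross}(2), $W\cap Z$ is $1$-tight. But it
splits the $1$-cell $C$, which is impossible.

Statement 2. Suppose that $X$ crosses a $4$-tight cut $Y$. Let $K$
consist of the free heads in $X\cap Y$ and the free tails in $X\cup Y$.
By Lemma~\ref{lem:uncross}(3), $X\cap Y$ is $1$-tight and $X\cup Y$ is
$2$-tight. So $K\cap\Pi_1$ is a union of $1$-cells, and $K\cap\Pi_2$ is
a union of $2$-cells.

By the same lemma, $X-Y$ contains no free red port and $Y-X$ contains
no free blue port. Hence $K\cap\Pi_3$ is the set of free ports of
$\Pi_3$ in $X$, and $K\cap\Pi_4$ is the set of free ports of $\Pi_4$ in
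$Y$. These are unions of $3$-cells and of $4$-cells, respectively.

Thus $K$ contains all or none of the edges at each node of $\Gamma$. As
$\Gamma$ is connected, $K$ contains all free ports or none. This
contradicts the assumption on $X$.
\end{proof}

\begin{lemma}\label{lem:balance}
If a box contains a balanced valid plan, then it contains an integral
one.
\end{lemma}
\begin{proof}
We derive a contradiction from the assumption of this subsection. The
$1$-cells partition the free heads. By Lemma~\ref{lem:cycle}(1), each
$1$-cell contributes at most one to $w(d)$. It contributes one only if
it consists of a red head with $d=+1$ and a blue head with $d=-1$. By
\eqref{eq:gap}, there are two such cells, say
\[
H_1=\{r_1,b_1\}\quad\text{and}\quad H_2=\{r_2,b_2\},
\]
where $r_1,r_2$ are red and $b_1,b_2$ are blue.

Since $d(r_1)=d(r_2)$, the ports $r_1$ and $r_2$ belong to different
$3$-cells. Likewise $b_1$ and $b_2$ belong to different $4$-cells. By
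Lemma~\ref{lem:cycle}(2), there are $3$-tight cuts $X_1,X_2$ and
$4$-tight cuts $Y_1,Y_2$ with
\[
r_1\in X_1-X_2,\quad r_2\in X_2-X_1,\quad
b_1\in Y_1-Y_2,\quad b_2\in Y_2-Y_1 .
\]
We examine these cuts in four steps.

\emph{Step 1: $H_j\subseteq X_j\cap Y_j$ for $j=1,2$.} The cut $X_1$
misses a port of $H_2$. By Lemma~\ref{lem:split}(1), it does not split
$H_1$, so it contains $H_1$. The other three inclusions follow in the
same way.

\emph{Step 2: $X_1\cup Y_1=X_1\cup Y_2=V$.} By
Lemma~\ref{lem:split}(2), neither $X_1$ nor $X_2$ crosses $Y_1$ or
$Y_2$. Step 1 therefore gives $X_1\cup Y_1=V$ and $X_2\cup Y_2=V$. It
follows that
\[
b_2\in X_1,\qquad r_2\in Y_1,\qquad r_1\in Y_2 .
\]
Now $X_1$ and $Y_2$ share $b_2$ and do not cross, so $X_1\cup Y_2=V$.

\emph{Step 3: every free blue tail lies in $X_1$.} The set
$Y_1\cap Y_2$ contains $r_1$ and $r_2$ but neither $b_1$ nor $b_2$. If
$Y_1$ and $Y_2$ crossed, this set would be $4$-tight by
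Lemma~\ref{lem:uncross}(1), contrary to Lemma~\ref{lem:split}(1). Hence
$Y_1\cup Y_2=V$.

Because $z^*$ is balanced, \eqref{eq:four} applies to it. From
$\sigma_4(Y_j)=0\le\sigma_2(Y_j)$ we get $h_b(Y_j)\le t_b(\ol{Y_j})$.
Consequently,
\[
t_b(\ol{Y_1})+t_b(\ol{Y_2})\ \ge\ h_b(Y_1)+h_b(Y_2)\ \ge\ h_b(V)
\ =\ t_b(V).
\]
The sets $\ol{Y_1}$ and $\ol{Y_2}$ are disjoint. So every blue tail
with a nonzero value lies in one of them. Both are subsets of $X_1$ by
Step 2.

\emph{Step 4: the contradiction.} The cut $X_1$ contains $b_2$ but not
$r_2$, so it splits $H_2$. By Lemma~\ref{lem:split}(1), it contains
every other $1$-cell. Thus $r_2$ is the only free head outside $X_1$.
By Step 3, it is the only free port of $\Pi_3$ outside $X_1$. But the
$3$-cell of $r_2$ has two ports, and it is disjoint from the $3$-tight
cut $X_1$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:box}, \ref{thm:main} and
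\ref{thm:opt}.

\section{Computing an optimal connector in polynomial time}
\label{sec:alg}

\begin{theorem}\label{thm:alg}
An optimal $k$-connector of $D$ can be computed in time polynomial in
$n$, in $\log(k+1)$, and in the bit length of the edge multiplicities.
More generally, let a covering instance be given, with $p$ available
through an evaluation oracle and $|p|\le M$. In time polynomial in $n$
and $\log(M+1)$, one can find a smallest cover or report that there is
no cover.
\end{theorem}

The algorithm solves $O(n^2)$ linear programs over the fractional
covers. Each program has $O(n^2)$ variables, and it has $O(n^2)$
explicit constraints besides the inequalities $\rho_x(Z)\ge p(Z)$.

To separate these inequalities, we minimize $\rho_x(Z)-p(Z)$ over the
cuts with $u\notin Z$ and $v\in Z$, for each ordered pair $(u,v)$ of
distinct vertices. Any two such cuts cross, so this is a submodular
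minimization problem. For $k$-connectors it is a minimum cut problem.
All coefficients and right-hand sides have polynomial bit length. Hence
each program can be solved in polynomial time by the ellipsoid method
\cite{GLS88}.

The three phases of the algorithm choose the type, the plan and the
edges, in that order.

\begin{enumerate}
\item \textbf{Choose the type.} If there is no fractional cover, report
that there is no cover. Otherwise compute $\gamma^*$ and let
$\gamma=\lceil\gamma^*\rceil$. Compute the least red weight $a$ among
the fractional covers of total weight $\gamma$. Put
$\alpha=\lceil a\rceil$. If a fractional cover of type
$(\alpha,\gamma-\alpha)$ exists, put $\beta=\gamma-\alpha$. Otherwise
put $\beta=\gamma-\alpha+1$.

\item \textbf{Choose the plan.} Start with the box that allows every
head a value in $[0,\alpha+\beta]$ and every tail a value in
$[-\alpha-\beta,0]$. Process the ports one at a time. For the current
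port, compute its least value $\mu$ among the fractional covers of type
$(\alpha,\beta)$ whose plans lie in the box. Set both bounds of the
port to $\lceil\mu\rceil$. At the end the box contains a single
integral plan $z$.

\item \textbf{Choose the edges.} Start with $f=0$, and process the red
and blue edges one at a time. For the current edge $e$, compute the
largest value $\nu_e$ of $x(e)$ among the fractional covers $x\ge f$
with plan $z$. Set $f(e)=\lfloor\nu_e\rfloor$. Finally, output $f$.
\end{enumerate}

The next lemma finishes the proof of Theorem~\ref{thm:alg}.

\begin{lemma}
If a fractional cover exists, then the algorithm outputs a cover with
$\eta$ edges.
\end{lemma}
\begin{proof}
Phase 1. Adding weight to a fractional cover keeps it a fractional
cover, so there is one of total weight $\gamma$. The red weights of all
such fractional covers form an interval with left end $a$. If this
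interval contains $\lceil a\rceil$, then $\alpha+\beta=\gamma=\eta$.
Otherwise it contains no integer, and so $\eta\ge\gamma+1$. In that
case $\alpha\ge a$ and $\beta\ge\gamma-a$, so $(\alpha,\beta)$ is
admissible and $\alpha+\beta=\gamma+1=\eta$.

Phase 2. We claim that the box always contains the plan of a fractional
cover of type $(\alpha,\beta)$. This holds initially by
Lemma~\ref{lem:lower}. Suppose that it holds when a port is processed.
By Theorem~\ref{thm:box}, some cover of that type has its plan in the
box. Its value at the port is an integer, and hence is at least
$\lceil\mu\rceil$. By convexity, some fractional cover of that type has
its plan in the box and takes exactly the value $\lceil\mu\rceil$ at
the port. So the claim persists.

Phase 3. At all times there is a fractional cover $x\ge f$ with plan
$z$. Consider such an $x$ for the final $f$. Then $x-f$ is a fractional
cover for the demand function $p-\rho_f$, and its plan and its type are
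integral. Apply Theorem~\ref{thm:box} with the box that contains only
this plan. We obtain a cover $f'$ for $p-\rho_f$ such that $f+f'$ has
plan $z$.

Suppose that $f'(e)\ge1$ for some edge $e$. Then $f+f'$ was feasible
when $e$ was processed, and its value at $e$ is at least
$\lfloor\nu_e\rfloor+1>\nu_e$. This contradicts the definition of
$\nu_e$. Hence $f'=0$. So $f$ is itself a cover, and it has
$\alpha+\beta=\eta$ edges.
\end{proof}

\end{document}
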